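\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
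\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Unique continuation for viscoelastic waves]{Unique continuation and stability for viscoelastic waves with singular memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the Holmgren--Tataru theorem for waves entering a heterogeneous viscoelastic body at rest, for an arbitrary integrable memory kernel and without geometric conditions. The region of uniqueness is optimal, and the continuation is logarithmically stable. In a fractional Zener medium of order $\alpha$, the modulus of stability improves to $\exp(-c\abs{\log\eps}^{1-\alpha})$, and this exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is unique continuation for the equation of linear viscoelasticity
\begin{equation}\label{eq: main}
\rho(x)\partial_t^2u=\dv\Bigl(\CC(x)\nabla u-\int_0^t\kk(x,t-t')\nabla u(x,t')\dif t'\Bigr).
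\end{equation}
Here $\rho$ is the density, $\CC$ the instantaneous (or glass) modulus, and $\kk$ the memory kernel, which may be unbounded at $t=0$. The model case is the fractional Zener wave equation
\begin{equation}\label{eq: FZ}
\partial_t^2u=\ML^{-1}\Bigl(\frac{1+s^\alpha}{1+\tau s^\alpha}\Bigr)\ast_t\partial_x^2u,\qquad 0<\alpha<1,\quad 0<\tau<1,
\end{equation}
whose kernel behaves like $t^{\alpha-1}$. Suppose that a body is at rest, that waves from unknown sources enter it, and that the displacement is recorded in a small open set $\omega$ until time $T$. We ask where, and how accurately, this record determines the motion.

The Cauchy problem for \eqref{eq: FZ} was solved in \cite{KOZ}, and for heterogeneous three-dimensional bodies in \cite{OS}. Broucke and Oparnica \cite{BO} showed that the fundamental solution is supported in the cone $\abs x\le t/\sqrt\tau$ and is smooth across its boundary, where its exact Gevrey order is $1/(1-\alpha)$. So there is a sharp front, but it carries no $C^\infty$ singularity. Recent work on high frequency waves in heterogeneous media includes \cite{CHS} for smooth kernels and \cite{GS} for singular ones.

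Without memory, our question has a classical answer. Holmgren's theorem was extended to non-analytic, time-independent coefficients by Robbiano \cite{Robbiano} and, in the optimal region, by Tataru \cite{Tataru}; see also \cite{RZ}. Isotropic elasticity was treated in \cite{EINT}. Stability estimates in the optimal region were obtained in \cite{BKL,LL}, and for elasticity in \cite{HLLO}. With memory, much less is known. Bukhgeim, Dyatlov and Uhlmann \cite{BDU} proved unique continuation when the memory term is of lower order. For differentiable kernels in the principal part there are results based on Carleman estimates, which require a pseudoconvex weight or a long observation time \cite{CLY,BuO}. We know of no result in the optimal region for a general space-dependent kernel in the principal part, smooth or singular.

We prove such a result for every kernel that is integrable in time. It covers anisotropic scalar waves with Lipschitz coefficients, and the system of isotropic viscoelasticity. The record determines $u$ in the region
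\[
t+d(x,\omega)<T,
\]
where $d$ is the travel time for the glass speed (of shear waves, in the case of the system). No convexity is needed, and no sign condition on $\kk$. An error $\eps$ in the record causes an error $O(1/\abs{\log\eps})$ on compact subsets of this region, for solutions bounded in $H^1$. Next we show that fractional memory makes the continuation more stable. In a heterogeneous fractional Zener medium with maximal order $\alpha$, the error is
\[
O\bigl(\exp(-c\abs{\log\eps}^{1-\alpha})\bigr),
\]
and the exponent $1-\alpha$, the reciprocal of the Gevrey order found in \cite{BO}, cannot be increased. Throughout, the region under consideration is at rest before $t=0$. The theorems without memory do not need this assumption, and we do not remove it.

The proof uses no Carleman estimate. We multiply the Laplace transform of $u$ by $\e^{s\psi(x)}$, where $\psi$ is merely non-characteristic, and regard the product as a holomorphic curve $v(s)$ in $L^2$. The equation forces the direction of $v(s)$ to turn at a definite rate, which makes $\log\norm{v(s)}$ strictly subharmonic. This is incompatible with exponential growth of $v$ in a half-plane. The memory only has to tend to zero as $\Re s\to\infty$, at no particular rate.

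Section \ref{sec: equations} fixes the hypotheses and transforms the equation. The main result, Theorem \ref{thm: main}, is proved in Section \ref{sec: UC}, apart from an integration by parts that is postponed to Appendix \ref{sec: parts}. Section \ref{sec: Zener} contains the improved estimate for fractional Zener media and the proof of its sharpness. Section \ref{sec: SLS} shows that the improvement disappears for the classical Zener model.

\subsection{Preliminaries}

\subsubsection{Notations}
We write $f\lesssim h$ if $\abs f\le Ch$. The constants $C,c>0$ may depend on the medium and on the geometric data, but never on $u$, on $s$, or on the large parameters $R$, $\Lambda$, $N$. A norm without subscript is that of $L^2$ or of the Hilbert space at hand. Inner products are linear in the first argument, and a prime on a function of $s$ denotes $\partial_s$.

\subsubsection{The Laplace transform}
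We put $\tilde f(s)=\ML f(s)=\int_0^\infty\e^{-st}f(t)\dif t$ for $s$ in the half-plane $\Pi=\{\Re s\ge1\}$. By the Paley--Wiener theorem, a holomorphic function that is $O(\abs s^p\e^{-a\Re s})$ on $\Pi$ is the transform of a distribution supported in $[a,\infty)$. We also use the sectors
\[
\Sigma=\{\abs{\arg s}\le\pi/6,\ \abs s\ge r_0\},\qquad \Sigma'=\{\abs{\arg s}\le\pi/5,\ \abs s\ge r_0/2\},
\]
where $r_0$ is a large constant that will be increased finitely many times. For $s\in\Sigma$, the disc with center $s$ and radius $\abs s/20$ lies in $\Sigma'$. Cauchy's inequality is always applied on this disc.

\subsubsection{The logarithm of the norm}
If $v$ is holomorphic with values in a Hilbert space, then $U=\log\norm v$ is subharmonic. Where $v\ne0$, direct differentiation gives
\begin{equation}\label{eq: FS}
2\partial_sU=\nu:=\frac{\langle v',v\rangle}{\norm v^2},\qquad \Delta_sU=2\,\frac{\norm{v'-\nu v}^2}{\norm v^2}.
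\end{equation}
Up to a constant, the last expression is the squared speed of $v$ in the Fubini--Study metric.

\section{The equation and its Laplace transform}\label{sec: equations}

Let $X\subset\R^n$ be a bounded connected open set, let $\omega\subset X$ be open and non-empty, and let $T>0$. We assume that $\rho\in W^{1,\infty}(X)$ with $\inf\rho>0$, and that one of the following holds.
\begin{itemize}
\item[(S)] The function $u$ is scalar. The matrix $\CC\in W^{1,\infty}(X)$ is real, symmetric and uniformly positive definite, and $\kk\in L^1(0,T;W^{1,\infty}(X))$ is a symmetric matrix. We set $g=\rho\CC^{-1}$.
\item[(E)] We have $n=3$, and $u$ is a vector field. The modulus is $\CC F=\lambda(\tr F)I+\mu(F+F^{\mathsf T})$, with real $\lambda,\mu\in W^{2,\infty}(X)$, $\inf\mu>0$ and $\inf(3\lambda+2\mu)>0$. The kernel $\kk$ has the same form, with two coefficients in $L^1(0,T;W^{2,\infty}(X))$. We set $g=(\rho/\mu)\dif x^2$.
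\end{itemize}
The travel time $d(x,\omega)$ is the infimum of the $g$-lengths of curves in $X$ from $\omega$ to $x$.

A \emph{causal solution} is a function $u\in L^2((-\infty,T);H^1(X))$ that vanishes for $t<0$ and satisfies \eqref{eq: main} in $X\times(-\infty,T)$ in the sense of distributions. Nothing is prescribed on $\partial X$, so the sources outside $X$ are arbitrary. We write
\[
\MM=\norm u_{L^2(0,T;H^1(X))},\qquad \eps=\norm u_{L^2(\omega\times(0,T))}.
\]

Extend $\kk$ to $t>T$ in such a way that $\e^{-t}\kk$ is integrable, for example by zero, and put
\[
P(s)w=\rho s^2w-\dv\bigl((\CC-\tilde\kk(s))\nabla w\bigr),\qquad s\in\Pi.
\]
By dominated convergence, $\tilde\kk(s)\to0$ as $\Re s\to\infty$, in $W^{1,\infty}$ in case (S) and in $W^{2,\infty}$ in case (E). On $\Sigma'$ we also have $\Re s^2\gtrsim\abs s^2$. Hence $P(s)$ is uniformly coercive on $H^1_0(X)$ for $s\in\Sigma'$, by Korn's inequality in case (E), and
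\begin{equation}\label{eq: inverse}
\norm{P(s)^{-1}}_{H^{-1}(X)\to H^1_0(X)}\lesssim1,\qquad s\in\Sigma'.
\end{equation}
If $P(s)w=0$ in an open set $O\subset X$ and $Y\subset O$ is compact, then interior elliptic regularity gives
\begin{equation}\label{eq: interior}
\norm w_{H^2(Y)}\lesssim\abs s^2\norm w_{L^2(O)},\qquad s\in\Sigma'.
\end{equation}
In case (E) we even have $w\in H^3_{\mathrm{loc}}(O)$.

Both cases can be reduced to a system with diagonal principal part. For elasticity we adjoin the divergence and the curl, as in \cite{EINT}. Put $\MD w=w$ in case (S) and $\MD w=(w,\dv w,\curl w)$ in case (E).

\begin{lemma}\label{lem: diagonal}
There is an operator of the form
\[
(\MP(s)W)_j=s^2W_j-a_j(x,s):\nabla^2W_j+(\mathcal R(s)W)_j
\]
such that $\MP(s)\MD w=0$ whenever $s\in\Sigma'$, $w\in H^1(X)$ and $P(s)w=0$. The system $\mathcal R(s)$ is of first order, with coefficients that are bounded and holomorphic in $s$ with values in $L^\infty$. The symmetric matrices $a_j$ are bounded and holomorphic in $s$ with values in $W^{1,\infty}$. As $s\to\infty$, they converge in this space to real matrices $a_j^\infty$ with $a_j^\infty\xi\cdot\xi\ge\abs\xi_g^2$ for all real covectors $\xi$.
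\end{lemma}

\begin{proof}
In case (S), take $\MP=\rho^{-1}P$. In case (E), let $\lambda_s,\mu_s$ be the Lam\'e coefficients of $\CC-\tilde\kk(s)$, and put $\vartheta=\dv w$, $\varpi=\curl w$. Since $\Delta w=\nabla\vartheta-\curl\varpi$, the equation reads
\[
s^2w=\rho^{-1}\bigl((\lambda_s+2\mu_s)\nabla\vartheta-\mu_s\curl\varpi+\vartheta\nabla\lambda_s+(\nabla w+\nabla w^{\mathsf T})\nabla\mu_s\bigr).
\]
Thus $s^2w-(\mu_s/\rho)\Delta w$ is of first order in $\MD w$. Now take the divergence and the curl. The second derivatives of $w$ that come from the last term appear only through $\nabla\vartheta+\Delta w$ and $(\nabla\mu_s\cdot\nabla)\varpi$, and these are first derivatives of $\MD w$. As $\dv\varpi=0$, it follows that
\[
s^2\vartheta-\frac{\lambda_s+2\mu_s}{\rho}\Delta\vartheta\quad\text{and}\quad s^2\varpi-\frac{\mu_s}{\rho}\Delta\varpi
\]
are of first order in $\MD w$ as well. The coefficients involve at most one derivative of $\rho$ and two of $\lambda_s,\mu_s$. Finally, $\lambda+2\mu\ge\mu$.
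\end{proof}

To transform a causal solution we first truncate it. Given $0<T'<T$, fix $\zeta\in C^\infty(\R)$ that equals $1$ for $t\le T'$ and vanishes near $[T,\infty)$.

\begin{lemma}\label{lem: cutoff}
Let $u$ be a causal solution, $w=\ML(\zeta u)$ and $F=Pw$. For $s\in\Pi$,
\[
\norm{w(s)}_{H^1(X)}\lesssim\MM,\qquad\norm{w(s)}_{L^2(\omega)}\lesssim\eps,\qquad\norm{F(s)}_{H^{-1}(X)}\lesssim\abs s\e^{-T'\Re s}\MM.
\]
\end{lemma}

\begin{proof}
The first two bounds are clear. By \eqref{eq: main}, $F$ is the transform of
\[
2\rho\,\partial_t(u\,\partial_t\zeta)-\rho u\,\partial_t^2\zeta+\dv\bigl(\kk\ast(\zeta\nabla u)-\zeta\,(\kk\ast\nabla u)\bigr).
\]
The three functions $u\,\partial_t\zeta$, $u\,\partial_t^2\zeta$ and $\kk\ast(\zeta\nabla u)-\zeta\,(\kk\ast\nabla u)$ vanish for $t<T'$. Multiplied by $\e^{-t}$, they have norm $O(\MM)$ in $L^1(\R;L^2(X))$. This gives the third bound.
\end{proof}

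\section{Unique continuation}\label{sec: UC}

This section is devoted to the following theorem.

\begin{theorem}\label{thm: main}
Assume \textup{(S)} or \textup{(E)}, and let $\Omega_T=\{(x,t)\in X\times\R: t+d(x,\omega)<T\}$.
\begin{itemize}
\item[(i)] A causal solution that vanishes in $\omega\times(0,T)$ vanishes in $\Omega_T$.
\item[(ii)] For each compact $Q\subset\Omega_T$ there is a constant $C$ such that every causal solution $u\in H^1(X\times(-\infty,T))$ satisfies
\[
\norm u_{L^2(Q)}\le\frac{C\MM_1}{\log(2+\MM_1/\eps)},\qquad\MM_1=\norm u_{H^1(X\times(0,T))}.
\]
\end{itemize}
\end{theorem}

\subsection{An uncertainty principle}
Let $Y\subset X$ be compact, and let $\psi$ be real and smooth near $Y$ with
\begin{equation}\label{eq: nonchar}
\abs{\mathrm d\psi}_g>1\quad\text{on }Y.
\end{equation}
Put $A(s)=\e^{s\psi}\MP(s)\e^{-s\psi}$. Since $\psi$ is not assumed to be pseudoconvex, $A(s)$ may have approximate null vectors. The next proposition says that such a vector cannot vary slowly with $s$.

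\begin{proposition}\label{prop: uncertainty}
If $r_0$ is large enough, then for $s\in\Sigma$ and all $v_0,v_1\in H^2$ supported in $Y$,
\begin{equation}\label{eq: uncertainty}
\norm{v_0}\le C\abs s^{1/2}\norm{v_1}+\norm{Av_0}+\norm{A'v_0+Av_1}.
\end{equation}
\end{proposition}

We use the norm $\norm f_{2,s}=\sum_{\abs\beta\le2}\abs s^{2-\abs\beta}\norm{\partial^\beta f}$ and the notation $D=-\I\partial_x$. The proof relies on the following lemma, which is established in Appendix \ref{sec: parts}.

\begin{lemma}\label{lem: parts}
Let $\abs s\ge1$, and let $B=\sum_{\abs\beta\le2}b_\beta D^\beta$ be a scalar operator with $\norm{b_\beta}_{W^{1,\infty}}\lesssim\abs s^{2-\abs\beta}$ near $Y$. Put $\bar B=\sum\bar b_\beta D^\beta$. For $f,h\in H^2$ supported in $Y$,
\[
\langle Bf,h\rangle-\langle f,\bar Bh\rangle\lesssim\abs s^{-3}\norm f_{2,s}\norm h_{2,s},\qquad\norm{Bf}^2-\norm{\bar Bf}^2\lesssim\abs s^{-1}\norm f_{2,s}^2.
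\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop: uncertainty}]
We have $A=B+E$, where $B$ is diagonal with entries
\[
B_j=-a_j:\nabla^2+2s\,(a_j\nabla\psi)\cdot\nabla+s^2(1-a_j\nabla\psi\cdot\nabla\psi),
\]
and $\norm{Ef}\lesssim\abs s^{-1}\norm f_{2,s}$ on $\Sigma'$. Lemma \ref{lem: parts} applies to each $B_j$. On $\Sigma$, Cauchy's inequality gives
\[
\norm{A'f}\lesssim\abs s^{-1}\norm f_{2,s},\qquad\norm{E'f}\lesssim\abs s^{-2}\norm f_{2,s},\qquad\norm{\partial_sa_j}_{L^\infty}=o(\abs s^{-1}).
\]
Since $a_j$ is uniformly close to $a_j^\infty$, the $H^2$ estimate for elliptic operators and interpolation give
\begin{equation}\label{eq: elliptic}
\norm f_{2,s}\lesssim\norm{Af}+\abs s^2\norm f
\end{equation}
for $f$ supported in $Y$.

Let $0<\kappa\le1$, and suppose that \eqref{eq: uncertainty} fails with $C=1/\kappa$. After normalization,
\[
\norm{v_0}=1,\qquad\norm{v_1}\le\kappa\abs s^{-1/2},\qquad\norm{Av_0}\le1,\qquad\norm{A'v_0+Av_1}\le1.
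\]
The constants below do not depend on $\kappa$. By \eqref{eq: elliptic}, $\norm{v_0}_{2,s}\lesssim\abs s^2$. Therefore $\norm{Bv_0}\lesssim\abs s$ and $\norm{Av_1}\lesssim\abs s$, and a second application of \eqref{eq: elliptic} gives $\norm{v_1}_{2,s}\lesssim\abs s^{3/2}$. The second estimate of Lemma \ref{lem: parts} yields $\norm{\bar Bv_0}\lesssim\abs s^{3/2}$. The first one then yields
\[
\langle Av_1,v_0\rangle=\langle v_1,\bar Bv_0\rangle+O(\abs s^{1/2})\lesssim\kappa\abs s+\abs s^{1/2}.
\]
Consequently
\begin{equation}\label{eq: upper}
\langle A'v_0,v_0\rangle\lesssim\kappa\abs s+\abs s^{1/2}.
\end{equation}

On the other hand, up to an error of norm $o(\abs s)$, the $j$-th component of $A'v_0$ is
\[
2(a_j^\infty\nabla\psi)\cdot\nabla v_{0,j}+2s(1-a_j^\infty\nabla\psi\cdot\nabla\psi)v_{0,j}.
\]
The vector field $a_j^\infty\nabla\psi$ is real and Lipschitz. After integration by parts, the first term thus contributes $O(1)$ to $\Re\langle A'v_0,v_0\rangle$. By Lemma \ref{lem: diagonal} we obtain
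\[
-\Re\langle A'v_0,v_0\rangle\ge2\min_Y\bigl(\abs{\mathrm d\psi}_g^2-1\bigr)\Re s-o(\abs s).
\]
In view of \eqref{eq: nonchar}, this contradicts \eqref{eq: upper} if $\kappa$ is small and $r_0$ is large.
\end{proof}

\subsection{Growth in a half-plane}
We now show that an inequality like \eqref{eq: uncertainty} rules out exponential growth. The comparison with a paraboloid in the proof is borrowed from the non-degeneracy argument for the obstacle problem \cite{Caffarelli}.

\begin{lemma}\label{lem: growth}
Given $\gamma_0,\delta,C_0>0$ and $r_0\ge2$, there is a constant $K$ with the following property. Let $R\ge1$, and let $v$ be holomorphic on $\Pi$ with values in a Hilbert space. Suppose that $\norm{v(s)}\le\e^{\gamma_0\Re s}$ on $\Pi$, and that
\begin{equation}\label{eq: turning}
\norm{v(s)}\le C_0\bigl(\abs s^{1/2}\norm{v'(s)-\nu v(s)}+1\bigr)
\end{equation}
whenever $s\in\Sigma$, $\abs s\le R$ and $\abs\nu\le\gamma_0+1$. Then
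\[
\norm{v(s)}\le K\exp\bigl(\delta\Re s+K\abs s^2/R\bigr),\qquad s\in\Pi.
\]
\end{lemma}

\begin{proof}
Call $\gamma\in(0,\gamma_0]$ admissible if the conclusion holds with $\gamma$ in place of $\delta$, for some $K\ge1$ independent of $v$ and $R$. Clearly $\gamma_0$ is admissible. Put $\kappa=\min(1,1/(12C_0^2))$. It suffices to prove that if $\gamma$ is admissible, then so is
\[
\gamma_1=\max(\gamma/2,\gamma-\kappa/8),
\]
because finitely many such steps lead below $\delta$. We may assume that $v\not\equiv0$. Let $U=\log\norm v$ and $R_1=\kappa R/(18K)$.

We first work on the real axis. Let $2r_0\le r\le R_1$. The disc $\abs{s-r}\le r/2$ lies in $\Sigma\cap\{\abs s\le R\}$. On it we maximize
\[
Z(s)=U(s)-\gamma\Re s-\frac\kappa r\abs{s-r}^2.
\]
On the boundary circle,
\[
Z\le\log K+\frac{9Kr^2}{4R}-\frac{\kappa r}4\le\log K-\frac{\kappa r}8.
\]
Suppose that the maximum is attained at an interior point $s$. Then $v(s)\ne0$, $\partial_sZ=0$ and $\Delta_sZ\le0$. With $\nu$ as in \eqref{eq: FS}, this means that
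\[
\nu=\gamma+\frac{2\kappa}r\,\overline{(s-r)},\qquad\norm{v'-\nu v}^2\le\frac{2\kappa}r\norm v^2.
\]
Hence $\abs\nu\le\gamma_0+1$ and $C_0\abs s^{1/2}\norm{v'-\nu v}\le C_0\sqrt{3\kappa}\,\norm v\le\norm v/2$. Now \eqref{eq: turning} gives $\norm{v(s)}\le2C_0$, so that $Z(s)\le\log(2C_0)-\gamma r/2$. In both cases $U(r)=Z(r)+\gamma r\le C+\gamma_1r$. For $1\le r\le2r_0$ the same bound follows from $U(r)\le\gamma_0r$. Thus
\begin{equation}\label{eq: real axis}
U(r)\le C+\gamma_1r,\qquad1\le r\le R_1.
\end{equation}

It remains to show that $U(s)-\gamma_1\Re s\le C+C\abs s^2/R_1$ on $\Pi$. If $\abs s\ge R_1/2$, this follows from $U\le\gamma_0\Re s$. Otherwise $R_1>2$, and $s$ lies in one of the two quarter discs
\[
\{\abs{s-1}\le R_1-1,\ \Re s\ge1,\ \pm\Im s\ge0\}.
\]
The subharmonic function $U-\gamma_1\Re s$ is at most $C$ on the horizontal side by \eqref{eq: real axis}, at most $\gamma_0$ on the vertical side, and at most $\gamma_0R_1$ on the arc. The harmonic measure of the arc at $s$ is $O(\abs{s-1}^2/R_1^2)$, as one sees by squaring $s-1$. The required bound follows from the maximum principle.
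\end{proof}

\subsection{Proof of the main theorem}
Combining the last two subsections, we obtain an estimate for the Laplace transform.

\begin{proposition}\label{prop: Laplace}
Let $x_0\in X$ and $t_0>0$ satisfy $t_0+d(x_0,\omega)<T$. There exist $\delta\in(0,1)$ with $t_0+5\delta<T$, a ball $V\Subset X$ centered at $x_0$, and $K\ge1$ such that the following holds. If $u$ is a causal solution and $w$ is as in Lemma \ref{lem: cutoff} with $T'=T-\delta$, then for all $R\ge1$ and $s\in\Pi$,
\begin{equation}\label{eq: Laplace}
\norm{w(s)}_{L^2(V)}\le K\bigl(\MM+\e^{2TR}\eps\bigr)\exp\bigl(-(t_0+\delta)\Re s+K\abs s^2/R\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We begin with the weight. Choose a smooth metric $\tilde g\ge g$ close to $g$, and a smooth embedded curve in $X$ from a point of $\omega$ to $x_0$ whose $\tilde g$-length $\ell$ satisfies $t_0+\ell<T$. Fix $\delta\in(0,1)$ with $t_0+\ell+5\delta<T$. Prolong the curve slightly beyond $x_0$, and parametrize it by arc length $\sigma\in[0,\ell_1]$. Take a smooth function $h$ on this interval with
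\[
h(0)=0,\qquad\partial_\sigma h>1,\qquad h(\ell)<\ell+\delta,\qquad h(\ell_1)>T.
\]
Let $Y$ be the closed normal tube of small radius $\varrho_0$ about the curve, with respect to $\tilde g$. For a point of $Y$, let $\sigma$ be the parameter of its foot point and $\varrho$ its distance to the curve. Put
\[
\psi=T-2\delta-h(\sigma)-T\varrho^2/\varrho_0^2.
\]
The function $\sigma$ is constant along normal geodesics, so $\mathrm d\sigma$ and $\mathrm d(\varrho^2)$ are $\tilde g$-orthogonal. Moreover, $\abs{\mathrm d\sigma}_{\tilde g}=1$ on the curve. For small $\varrho_0$ we therefore have
\[
\abs{\mathrm d\psi}_g\ge\abs{\mathrm d\psi}_{\tilde g}\ge(\partial_\sigma h)\abs{\mathrm d\sigma}_{\tilde g}>1\quad\text{on }Y,
\]
and the face $\sigma=0$ of the tube lies in $\omega$. On the rest of $\partial Y$ we have $\psi\le-2\delta$. Also $\psi\le T-2\delta$ on $Y$, and $\psi(x_0)>t_0+2\delta$.

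We can thus choose $\chi\in C_c^\infty(\operatorname{int}Y)$, equal to $1$ near $x_0$, such that $\supp\nabla\chi\subset Y_1\cup Y_2$ with compact sets $Y_1\subset Y\cap\{\psi<-\delta\}$ and $Y_2\subset Y\cap\omega$. Let $V$ be a ball about $x_0$ on which $\chi=1$ and $\psi>t_0+2\delta$.

We may assume that $u\neq0$. Put $\MN=\MM+\e^{2TR}\eps$ and
\[
v(s)=\MN^{-1}\chi\e^{s\psi}\MD w(s).
\]
By Lemma \ref{lem: cutoff}, $\norm{v(s)}\le\e^{\gamma_0\Re s}$ on $\Pi$ for a constant $\gamma_0$. To verify \eqref{eq: turning}, we remove the effect of the truncation. For $s\in\Sigma'$ let $w^\sharp=P(s)^{-1}F\in H^1_0(X)$ and $w^\flat=w-w^\sharp$. Then $Pw^\flat=0$ in $X$, and by \eqref{eq: inverse},
\[
\norm{w^\sharp}_{H^1(X)}\lesssim\abs s\e^{-(T-\delta)\Re s}\MM.
\]
In the corresponding decomposition $v=v^\flat+v^\sharp$ we have
\begin{equation}\label{eq: sharp}
\norm{v^\sharp(s)}\lesssim\abs s\e^{-\delta\Re s},\qquad s\in\Sigma'.
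\end{equation}
By interior regularity, $v^\flat$ is holomorphic with values in $H^2$. Lemma \ref{lem: diagonal} gives
\[
Av^\flat=\MN^{-1}\e^{s\psi}[\MP,\chi]\MD w^\flat.
\]
The commutator is of first order, with bounded coefficients supported in $Y_1\cup Y_2$. We apply \eqref{eq: interior} to $Y_1\subset X$ and to $Y_2\subset\omega$. For $s\in\Sigma'$ with $\abs s\le2R$ this gives
\[
\MN\norm{Av^\flat}\lesssim\abs s^2\e^{-\delta\Re s}\MM+\abs s^2\e^{(T-2\delta)\Re s}\bigl(\eps+\abs s\e^{-(T-\delta)\Re s}\MM\bigr)\lesssim\MN.
\]
By Cauchy's inequality, $\norm{(Av^\flat)'}\lesssim1$ for $s\in\Sigma$ with $\abs s\le R$.

Now use Proposition \ref{prop: uncertainty} with $v_0=v^\flat$ and $v_1=(v^\flat)'-\nu v^\flat$, where $\abs\nu\le\gamma_0+1$. Since $A'v_0+Av_1=(Av^\flat)'-\nu Av^\flat$, we obtain \eqref{eq: turning} for $v^\flat$. By \eqref{eq: sharp} and Cauchy's inequality, $\abs s^{1/2}(\norm{v^\sharp}+\norm{(v^\sharp)'})\lesssim1$ on $\Sigma$. So \eqref{eq: turning} also holds for $v$, with a constant independent of $u$ and $R$. Lemma \ref{lem: growth} applies, and restricting $v$ to $V$ gives \eqref{eq: Laplace}.
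\end{proof}

To return to the time domain we use a frequency cutoff smoothed by a Gaussian, following \cite{LL}.

\begin{lemma}\label{lem: inversion}
Fix $t_0>0$, $\delta\in(0,1)$ and $K\ge1$. Let $\Lambda\ge1$ and $R=100K\delta^{-2}\Lambda$. Let $f$ take values in a Hilbert space, with $\e^{-t}f\in L^2(0,\infty)$ and
\[
\norm{\tilde f(s)}\le\MN\exp\bigl(-(t_0+\delta)\Re s+K\abs s^2/R\bigr),\qquad s\in\Pi.
\]
Then
\[
\norm f_{L^2(0,t_0)}\lesssim\e^{-c\Lambda}\bigl(\MN+\norm{\e^{-t}f}_{L^2}\bigr)+\Bigl(\int_{\abs\eta\ge\Lambda}\norm{\tilde f(1+\I\eta)}^2\dif\eta\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Define
\[
\phi(s)=\frac1{\sqrt{\pi\Lambda}}\int_{-2\Lambda}^{2\Lambda}\e^{(s-1-\I\xi)^2/\Lambda}\dif\xi,\qquad f_\Lambda(t)=\frac1{2\pi\I}\int_{\Re s=1}\e^{st}\phi(s)\tilde f(s)\dif s.
\]
We have $0\le\phi(1+\I\eta)\le1$, and $1-\phi(1+\I\eta)\lesssim\e^{-\Lambda}$ for $\abs\eta\le\Lambda$. By Plancherel's theorem, $f-f_\Lambda$ satisfies the claimed bound.

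To estimate $f_\Lambda$, move the contour to $\Re s=1+\delta\Lambda/2$. The Gaussian decay of $\phi$ permits this. On the new line, with $\eta=\Im s$ and $\abs\xi\le2\Lambda$, we have $\abs s^2\le11\Lambda^2+2(\eta-\xi)^2$, and hence
\[
K\abs s^2/R\le\delta^2\Lambda/8+(\eta-\xi)^2/(2\Lambda).
\]
For $t\le t_0$ it follows that
\[
\norm{f_\Lambda(t)}\lesssim\MN\Lambda\exp\Bigl(-\frac{\delta^2\Lambda}2+\frac{\delta^2\Lambda}4+\frac{\delta^2\Lambda}8\Bigr)\lesssim\MN\e^{-c\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Any compact subset of $\Omega_T\cap\{t\ge0\}$ is covered by finitely many cylinders $V\times(-\infty,t_0)$ as in Proposition \ref{prop: Laplace}, so it suffices to consider one of them. Apply Lemma \ref{lem: inversion} to $f=\zeta u$, with values in $L^2(V)$. For every $\Lambda\ge1$ we get
\[
\norm u_{L^2(V\times(0,t_0))}\lesssim\e^{C\Lambda}\eps+\e^{-c\Lambda}\MM+\Bigl(\int_{\abs\eta\ge\Lambda}\norm{w(1+\I\eta)}_{L^2(V)}^2\dif\eta\Bigr)^{1/2}.
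\]
If $\eps=0$, letting $\Lambda\to\infty$ proves (i). In case (ii), the last two terms are $O(\MM_1/\Lambda)$, and we take $\Lambda=\log(\MM_1/\eps)/(2C)$. If this number is less than $1$, the assertion is trivial.
\end{proof}

\begin{remark}
(i) The region $\Omega_T$ cannot be enlarged in general. Let $S$ be the fundamental solution of \eqref{eq: FZ}. By \cite{BO}, it vanishes for $t<\sqrt\tau x$, and it is real analytic and not identically zero for $t>\sqrt\tau x>0$. The plane wave $S(x_1,t)$, or the shear wave $S(x_1,t)e_2$ in case (E), is a causal solution in $X=(1,3)^n$ for a homogeneous medium with $g=\tau\dif x^2$. Take $\omega=X\cap\{x_1>2\}$ and $T=2\sqrt\tau$. Then the wave vanishes in $\omega\times(0,T)$, and its support contains every point of $X\times(0,T)$ outside $\Omega_T$.

(ii) Let $\mathfrak a(x)\in[0,T]$ be the time of first arrival at $x$, that is, the supremum of the times before which $u$ vanishes in some fixed neighborhood of $x$. Applying the theorem to small sets $\omega$ shows that $\abs{\mathfrak a(x)-\mathfrak a(y)}\le d(x,y)$. So memory may flatten a front to any degree, but it can never slow the front down below the (shear) glass speed.

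(iii) In part (i) of the theorem, $\omega$ may be replaced by an open piece of a smooth boundary on which the displacement and the traction vanish. To see this, extend $u$ by zero across that piece.
\end{remark}

\section{Stability in fractional Zener media}\label{sec: Zener}

We now assume that, in case (S) or (E),
\begin{equation}\label{eq: Zener}
\CC-\tilde\kk(s)=m(x,s)\,\CC,\qquad m(x,s)=1-\frac{b(x)}{1+\theta(x)s^{\alpha(x)}}.
\end{equation}
Here $\alpha,b,\theta\in W^{2,\infty}(X)$, the functions $\alpha$ and $b$ take values in a compact subset of $(0,1)$, and $\inf\theta>0$. Equation \eqref{eq: FZ} corresponds to $\rho=1$, $\CC=1/\tau$, $b=1-\tau$ and $\theta=\tau$. Let $0<\kappa<\inf\alpha$. On the rays $1/2+\e^{\pm3\pi\I/4}\R_+$ we have $\norm{1-m}_{W^{2,\infty}}\lesssim\abs s^{-\kappa}$. Laplace inversion along these rays gives $\norm{\ML^{-1}(1-m)(t)}_{W^{2,\infty}}\lesssim\e^{t/2}t^{\kappa-1}$, so the kernel satisfies the hypotheses of Section \ref{sec: equations}.

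\subsection{The improved estimate}
Put $\beta=1-\sup\alpha$.

\begin{theorem}\label{thm: Zener}
Assume \eqref{eq: Zener}, and let $Q\subset\Omega_T$ be compact. There are constants $C,c>0$ such that every causal solution satisfies
\[
\norm u_{L^2(Q)}\le C\MM\exp\Bigl(-c\bigl(\log(\MM/\eps)\bigr)^{\beta}\Bigr).
\]
\end{theorem}

The gain comes from attenuation. For $s\in\Pi$ we have $\Re m\ge1-b$ and
\[
\Im m=\frac{b\theta\abs s^\alpha\sin(\alpha\arg s)}{\abs{1+\theta s^\alpha}^2}.
\]
Both terms in $\Re(\bar sm)=\Re s\Re m+\Im s\Im m$ are therefore non-negative. Using the first one if $\abs{\arg s}\le\pi/4$ and the second one otherwise, we find
\begin{equation}\label{eq: dissipation}
\Re(\bar sm)\ge c\abs s^\beta,\qquad s\in\Pi.
\end{equation}
An estimate of Agmon type turns this into decay at high frequencies.

\begin{lemma}\label{lem: Agmon}
Let $V\Subset X$. If $s\in\Pi$, $w\in H^1(X)$ and $P(s)w=0$, then
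\[
\norm w_{L^2(V)}\lesssim\e^{-c\abs s^\beta}\norm w_{L^2(X)}.
\]
\end{lemma}

\begin{proof}
Choose real $\chi,\varphi\in C_c^\infty(X)$ with $\varphi=1$ on $V$ and $\chi=1$ near $\supp\varphi$. Put $\Phi=\chi\exp(c_1\abs s^\beta\varphi)$ and
\[
G^2=\int\Phi^2\,\CC\nabla w\cdot\nabla\bar w\dif x,\qquad H=\norm{\abs{\nabla\Phi}w}\lesssim c_1\abs s^\beta\norm{\Phi w}+\norm w.
\]
Test the equation with $\Phi^2\bar w$, and apply the Cauchy--Schwarz inequality for the non-negative form $\CC$. This gives
\[
s^2\int\rho\Phi^2\abs w^2\dif x+\int m\,\Phi^2\,\CC\nabla w\cdot\nabla\bar w\dif x=O(GH).
\]
Multiplying by $\bar s$ and taking real parts, we get $G\lesssim\abs s^{1-\beta}H$ from \eqref{eq: dissipation}. Taking absolute values instead, we get
\[
\abs s^2\norm{\Phi w}^2\lesssim G^2+GH\lesssim\abs s^{2-2\beta}H^2.
\]
Thus $\norm{\Phi w}\lesssim c_1\norm{\Phi w}+\norm w$, and it remains to choose $c_1$ small.
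\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Zener}]
Again it suffices to consider a cylinder $V\times(0,t_0)$ as in Proposition \ref{prop: Laplace}. By \eqref{eq: dissipation}, $\bar sP(s)$ is uniformly coercive on $H^1_0(X)$ for $s\in\Pi$. So $w^\sharp=P^{-1}F$ is now defined on all of $\Pi$, and
\[
\norm{w^\sharp}_{H^1(X)}\lesssim\abs s^2\e^{-(T-\delta)\Re s}\MM.
\]
Consequently $f=\ML^{-1}(w-w^\sharp)$ equals $u$ for $t<T-\delta$. Since $\abs s^2\le R\e^{\abs s^2/R}$, the transform $\tilde f$ satisfies \eqref{eq: Laplace} with an additional factor $CR$ on the right. Lemma \ref{lem: Agmon} gives $\norm{\tilde f(s)}_{L^2(V)}\lesssim\abs s^2\e^{-c\abs s^\beta}\MM$ on $\Pi$. Now Lemma \ref{lem: inversion} yields
\[
\norm u_{L^2(V\times(0,t_0))}\lesssim\e^{C\Lambda}\eps+\e^{-c\Lambda^\beta}\MM,\qquad\Lambda\ge1.
\]
We conclude by taking $\Lambda=\log(\MM/\eps)/(2C)$, as before.
\end{proof}

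\subsection{Sharpness of the exponent}
Consider case (S) with $n=3$, $\rho=1$, $\CC=I$ and constant $\alpha,b,\theta$. For later use we allow $0<\alpha\le1$. Let $X$ be the unit ball, and let $\omega\subset X$ be a ball whose closure does not meet the $x_3$-axis. Put $V=\{\abs x<1/2\}$, $Q=\overline V\times[0,3]$ and $T=6$, so that $Q\subset\Omega_T$. We send a beam along the axis. It is a causal version of the beam with complex source point of \cite{Deschamps}.

\begin{proposition}\label{prop: beam}
For all large integers $N$ there is a causal solution $u\in H^1(X\times(-\infty,T))$ with
\[
\MM_1\lesssim N^{3/2},\qquad\eps\lesssim\e^{-cN},\qquad\norm u_{L^2(Q)}\ge\exp\bigl(-C(N^{1-\alpha}+\log N)\bigr).
\]
\end{proposition}

\begin{proof}
Let $z=s/\sqrt{m(s)}$. On $\Pi$ we have $z=s+O(\abs s^{1-\alpha})$. Also $\Re z\ge0$, because $\Re m>0$ and $\Im m$ has the sign of $\Im s$. Put
\[
p(s)=\Bigl(\int_0^1\e^{-(s-\I N)t/N}\dif t\Bigr)^N.
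\]
Then $\abs p\le\min\bigl(1,(2N/\abs{s-\I N})^N\bigr)$ on $\Pi$, and $\abs p\le\e^{-cN}$ if $\abs{\Im s-N}\ge N/2$. We define $u$ by
\[
\tilde u(x,s)=\frac{p(s)}{4\pi}\int_{S^2}\e^{N(y_3-1)-z(1+x\cdot y)}\dif y=p(s)\,\e^{-N-z}\,\frac{\sinh Z}Z,
\]
where $Z^2=(N-zx_3)^2+z^2(x_1^2+x_2^2)$. The integral shows that $P(s)\tilde u=0$, $\abs{\tilde u}\le\abs p$ and $\abs{\nabla\tilde u}\lesssim\abs{sp}$ on $X\times\Pi$. Hence $u$ is a causal solution with $\norm{\e^{-t}u}_{H^1(X\times\R)}\lesssim N^{3/2}$.

Let $x\in\omega$ and $s=1+\I\eta$ with $\abs{\eta-N}\le N/2$. Then
\[
(Z/N)^2=(1-\I q_1)^2-q_2^2+o(1),\qquad q_1=\frac{\eta x_3}N,\quad q_2=\frac\eta N\sqrt{x_1^2+x_2^2}\ge c.
\]
For $W=(1-\I q_1)^2-q_2^2$ we have $\abs W^2=(2-\Re W)^2-4q_2^2$. Therefore $(\Re\sqrt W)^2=(\abs W+\Re W)/2<1$, and by compactness $\abs{\Re Z}\le(1-c)N$ for large $N$. Since $\abs{\sinh Z/Z}\le\e^{\abs{\Re Z}}$, we get $\abs{\tilde u}\le\e^{-cN}$. For the other values of $\eta$ we use the bounds on $p$. Plancherel's theorem then gives $\eps\lesssim\e^{-cN}$.

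For the lower bound, take $s=\sigma+\I N$ with $\sigma=L(N^{1-\alpha}+\log N)$, where $L$ is a large constant. For large $N$ we have $p(s)\ge\e^{-\sigma}$ and $\Re z\le\sigma+CN^{1-\alpha}$, with $C$ independent of $L$. At $x=0$ we may take $Z=N$. Since $\Delta\tilde u=z^2\tilde u$, interior regularity and the embedding $H^2\subset L^\infty$ give
\[
\norm{\tilde u(s)}_{L^2(V)}\gtrsim N^{-2}\abs{\tilde u(0,s)}\gtrsim N^{-3}\e^{-2\sigma-CN^{1-\alpha}}.
\]
The times $t>3$ contribute $O(N^{3/2}\e^{-3\sigma})$ to the Laplace integral, which is negligible if $L$ is large enough. The times $t\le3$ contribute $O(\norm u_{L^2(Q)})$. The lower bound follows.
\end{proof}

For these solutions $\MM\ge\norm u_{L^2(Q)}$, so $\log(\MM/\eps)\gtrsim N$. If $0<\alpha<1$, the estimate of Theorem \ref{thm: Zener} with an exponent $\beta_1$ in place of $\beta$ would thus imply
\[
\exp(-CN^{1-\alpha})\lesssim N^{3/2}\exp(-cN^{\beta_1}).
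\]
This is impossible for $\beta_1>1-\alpha$. Hence the exponent in Theorem \ref{thm: Zener} is sharp.

\section{The case $\alpha=1$}\label{sec: SLS}

For $\alpha=1$, formula \eqref{eq: Zener} describes the classical Zener model, with the smooth kernel $(b/\theta)\e^{-t/\theta}\CC$. Theorem \ref{thm: main} applies, so the region of uniqueness is the same as for $\alpha<1$. The attenuation, however, stays bounded at high frequencies, and the stability is only logarithmic.

\begin{theorem}
In the setting of Proposition \ref{prop: beam} with $\alpha=1$, there is a number $q$ such that no estimate
\[
\norm u_{L^2(Q)}\le C\MM_1\bigl(\log(2+\MM_1/\eps)\bigr)^{-q}
\]
holds for all causal solutions in $H^1(X\times(-\infty,T))$.
\end{theorem}

\begin{proof}
The solutions of Proposition \ref{prop: beam} satisfy $N^{-C_1}\le\norm u_{L^2(Q)}\le\MM_1\lesssim N^{3/2}$ for some constant $C_1$, and $\log(\MM_1/\eps)\gtrsim N$. Any $q>C_1+3/2$ will do.
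\end{proof}

\appendix

\section{Proof of Lemma \ref{lem: parts}}\label{sec: parts}

The argument is the standard one for differential quadratic forms; compare \cite[Chapter 8]{Hormander}. By density we may assume that $f$ and $h$ are smooth. Let $\varphi$ be Lipschitz, and put
\[
J(\beta,\gamma)=\int\varphi\,D^\beta f\,\overline{D^\gamma h}\dif x.
\]
We claim that if $\beta,\gamma,\beta_1,\gamma_1$ are multi-indices of length at most two with $\beta+\gamma=\beta_1+\gamma_1$, then
\begin{equation}\label{eq: moves}
J(\beta,\gamma)-J(\beta_1,\gamma_1)\lesssim\norm\varphi_{W^{1,\infty}}\abs s^{\abs{\beta+\gamma}-5}\norm f_{2,s}\norm h_{2,s}.
\end{equation}
One can pass from $(\beta,\gamma)$ to $(\beta_1,\gamma_1)$ by a bounded number of moves, none of which puts more than two derivatives on one factor. A move either transfers a derivative from one factor to the other, or exchanges two derivatives between them. The corresponding identities are
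\begin{align*}
\int\varphi\,\bigl(D_kf_1\,\overline{h_1}-f_1\overline{D_kh_1}\bigr)\dif x&=-\int(D_k\varphi)f_1\overline{h_1}\dif x,\\
\int\varphi\,\bigl(D_kf_1\,\overline{D_lh_1}-D_lf_1\,\overline{D_kh_1}\bigr)\dif x&=\int f_1\bigl((D_l\varphi)\overline{D_kh_1}-(D_k\varphi)\overline{D_lh_1}\bigr)\dif x,
\end{align*}
where $f_1$ and $h_1$ are derivatives of $f$ and $h$. On the right, $f$ and $h$ carry $\abs{\beta+\gamma}-1$ derivatives in total, and at most two each. This proves \eqref{eq: moves}.

For the first estimate of the lemma, apply \eqref{eq: moves} with $\varphi=b_\beta$ to the pairs $(\beta,0)$ and $(0,\beta)$, and sum over $\beta$. For the second, take $h=f$ and $\varphi=b_\beta\bar b_\gamma$, whose norm is $O(\abs s^{4-\abs{\beta+\gamma}})$. The sum of $J(\beta,\gamma)$ over all $\beta,\gamma$ is then $\norm{Bf}^2$, while the sum of $J(\gamma,\beta)$ with the same coefficients $\varphi$ is $\norm{\bar Bf}^2$. \qed

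\end{document}
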